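# A short proof of Dolgachev's theorem on K3 surfaces of Kummer type in characteristic two

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be an algebraically closed field of characteristic $2$. A K3 surface is *of Kummer type of index 6* if it contains two sets of sixteen disjoint $(-2)$-curves, each curve meeting six curves of the other set. Dolgachev [D] gave three constructions of a three-dimensional family of such surfaces.

**Weddle surfaces.** Take $p_1,\dots,p_6\in\mathbb P^3$, no four coplanar. The quadrics through them form a web and define a map $\tau:\mathbb P^3\dashrightarrow\mathbb P^3$. The determinant $J=\det(\tau,\partial_1\tau,\partial_2\tau,\partial_3\tau)$, computed in affine charts, is a section of $\mathcal O(8)\otimes\omega_{\mathbb P^3}=\mathcal O(4)$. The *Weddle surface* is $W=\{J=0\}$. It is the ramification divisor of $\tau$, and the locus of singular points of members of the web.

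**Congruences of lines.** Let $S$ be a smooth quartic del Pezzo surface, anticanonically embedded in the Grassmannian of lines of $\mathbb P^3$. The lines it parametrizes are its *rays*. We call $S$ a *del Pezzo congruence* if

$$\text{no line of }\mathbb P^3\text{ meets all the rays.}\tag{$*$}$$

This covers the congruences of order and class $2$ in [D, §4]. Those are quartic del Pezzo surfaces without fundamental curves, and a line meeting all the rays would be a fundamental curve. Put $Z=\{(y,\ell)\in\mathbb P^3\times S: y\in\ell\}$, and let $X\subset Z$ be the ramification scheme of $Z\to\mathbb P^3$.

**The Segre cubic.** The quadrics through $p_1,\dots,p_5$ define a map $\phi:\mathbb P^3\dashrightarrow\mathbb P^4$. The closure of its image is the Segre cubic $\{\Phi=0\}$.

**Theorem** (Dolgachev).

**(a)** *$W$ has only rational double points. Its minimal resolution $Y$ is a supersingular K3 surface of Kummer type of index 6.*

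**(b)** *For every del Pezzo congruence, $X$ is an integral surface with only rational double points. It is birational to a Weddle surface, and its minimal resolution is the corresponding $Y$. Every Weddle surface arises in this way.*

**(c)** *$W$ is the pull-back under $\phi$ of the polar quadric of the Segre cubic with pole $\phi(p_6)$.*

**(d)** *For general $p_1,\dots,p_6$, the Artin invariant of $Y$ is $4$.*

### Previous work

Parts (a)–(d) correspond to Proposition 2.1, Theorem 4.3, Theorem 3.1 and Proposition 2.3 of [D], which contains the only proof I know.

In that proof, the singularities of $W$ are reported as the outcome of computations. Supersingularity rests on Shepherd-Barron's theorem on K3 surfaces with many disjoint $(-2)$-curves. Part (b) uses an Artin–Schreier cover, an inseparable cover of a quadric, a Chern class count, the automorphism group of $S$ and a double plane model; the direct proof of normality is omitted as "rather elaborate". Part (d) uses a quasi-elliptic fibration, the Shioda–Tate formula and the dimensions of the Artin strata.

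Other analogues of Kummer surfaces in characteristic $2$ are studied in [KK], [G], [KS] and [M]. We do not use them.

### What is new

The proof below uses none of the tools just listed. It rests on two observations.

1. In characteristic $2$ the Weddle surface has the equation $a^2A+b^2B+c^2C=0$, where $A,B,C$ define a twisted cubic and $a,b,c$ are linear. Its singularities and 22 independent divisor classes can be read off from this equation.
2. The Plücker relation, solved as a Koszul syzygy, identifies $Z\to\mathbb P^3$ locally with $\tau$. So $X$ is covered by open subsets of blown-up Weddle surfaces and needs no separate analysis.

Parts (a)–(c) are proved in §§1–4. Part (d) is proved in §5 by a power-sum identity. That argument is longer than the dimension count in [D], but it needs no moduli theory and makes "general" explicit. We also find that the seventh singular point of $W$, given as $D_4$ in [D], becomes $D_5$ for special sextuples.

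Several ingredients are old. The description of $W$ by chords of the twisted cubic is classical, as are its 32 curves (see [H]), which are also used in [D]. The link between the web and line congruences goes back to Reye [R]. Section 5 uses logarithmic derivatives as in Samuel [Sa], and binary codes as in Shimada [Sh].

### Standard facts used

- Six points of $\mathbb P^3$, no four coplanar, lie on a twisted cubic. Any subscheme of length at most $4$ of a twisted cubic is linearly independent.
- Consider an isolated singularity $z^2+h(x,y,z)+(\text{order}\ge4)=0$, with $h$ a cubic form. It is a rational double point of type $D_4$ if $h(x,y,0)$ has three distinct linear factors, and of type $D_n$ with $n\ge5$ if it has exactly two [L, §24].
- The minimal resolution of a quartic with rational double points is a K3 surface. Its Picard lattice is even and has rank at most $22$, and $D^2=-2$ implies that $D$ or $-D$ is effective. *Supersingular* means that the rank is $22$. The Artin invariant $\sigma$ is then defined by $|\mathrm{disc}|=2^{2\sigma}$.
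- A quartic del Pezzo surface has 16 lines. Each meets five others, and at most two pass through any point. Contracting the five lines that meet a given line $L$ gives a *plane model*: the surface is the blow-up of five points of $\mathbb P^2$, no three collinear, and $L$ is the conic through them.

## 1. The equation of $W$ and its singularities

Let $R$ be the twisted cubic through the six points. Write it as $\nu(t)=(1,t,t^2,t^3)$, with $p_i=\nu(t_i)$. Its ideal is generated by
$$A=x_0x_2+x_1^2,\qquad B=x_0x_3+x_1x_2,\qquad C=x_1x_3+x_2^2 .$$
Let $f$ be a sextic with roots $t_1,\dots,t_6$. Separating even and odd powers gives
$$f=e^2+tg^2,\qquad f'=g^2 .$$
We read $f,e,g$ as binary forms of degrees $6,3,2$, so $t=\infty$ is allowed. Since $f$ has simple roots, $e$ and $g$ have no common zero.

Let $a,b,c$ be the linear forms whose values at $\nu(t)$ are $tg(t),\,e(t),\,g(t)$. They are independent, and their common zero $P$ is not on $R$.

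**Proposition 1.** *The surface $W$ has the equation*
$$F:=a^2A+b^2B+c^2C=0 .$$
*Its singular points are $p_1,\dots,p_6$ and $P$.*

*Proof.* We first find the singular points of $F=0$. Clearly $P$ is one. Squares have zero differential, so a point $x\neq P$ is singular on $F=0$ exactly when it is singular on the quadric
$$a(x)^2A+b(x)^2B+c(x)^2C=0.$$
The polar form of $\lambda_1A+\lambda_2B+\lambda_3C$ has Pfaffian $\lambda_1\lambda_3+\lambda_2^2$. So the singular quadrics of this net are the cones
$$t^2A+tB+C=(x_1+tx_0)(x_3+tx_2)+(x_2+tx_1)^2,$$
including $A$ for $t=\infty$. The only singular point of such a cone is $\nu(t)$. Thus $x$ is singular exactly when $x=\nu(t)$ and $(t^2g^2:e^2:g^2)=(t^2:t:1)$. The last condition says that $f(t)=0$. In particular $F=0$ has finitely many singular points, so $F$ is irreducible.

Now put $x=r\nu(s)+\nu(t)$, with $r(s+t)\ne0$. Then $r,s,t$ are étale coordinates on $\mathbb P^3$, because $\nu(s),\nu'(s),\nu(t),\nu'(t)$ are independent. We have
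$$(A,B,C)=r(s+t)^2\,(1,\ s+t,\ st).$$
The web is spanned by $A,B,C$ and $Q=b^2+ac$, since $Q(\nu(t))=f(t)$. Also $Q(x)=r^2f(s)+r\beta(s,t)+f(t)$ for some polynomial $\beta$. Hence
$$\tau=\Big(1:\ s+t:\ st:\ \frac{rf(s)+\beta(s,t)+f(t)/r}{(s+t)^2}\Big).$$
Differentiating in $r$ shows that, in these coordinates, $W$ is given by
$$r^2f(s)=f(t).\tag{1}$$
On the other hand,
$$F=r(s+t)^2\big(a^2+(s+t)b^2+st\,c^2\big)=r(s+t)^3\big(r^2f(s)+f(t)\big).$$
So $J$ is a nonzero quartic sharing a component with the irreducible quartic $F$. They are therefore proportional. ∎

The proposition holds for every choice of the parameter $t$. We use this freedom to identify the singularities.

**The points $p_i$ are nodes.** Take $t_i=0$. Then $a,b,A,B$ vanish at $p_i$ and $c$ does not. So the tangent cone is $x_1x_3+x_2^2=0$, the cone over a smooth conic.

**The point $P$.** As $f$ has even degree, the zeros of $f'=g^2$ on $R$ do not depend on the parameter. After changing $t$ and scaling $f$, we may assume that $g=t$ or $g=1$. Write $b=\sum e_ix_i$.

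*Case I: $g=t$.* Here $a=x_2$, $c=x_1$, $e_0e_3\ne0$ and $P=(1:0:0:\lambda)$ with $\lambda=e_0/e_3$. The equation becomes
$$F=x_0x_2^3+x_3x_1^3+(x_0x_3+x_1x_2)\,b^2.\tag{2}$$
In the local coordinates $b,x_1,x_2$, its quadratic part is $\lambda b^2$. Its cubic part modulo $b$ is $x_2^3+\lambda x_1^3$. So $P$ has type $D_4$.

*Case II: $g=1$* (for example, $f=t^6+t$). Here $a=x_1$, $c=x_0$ and $e_3\ne0$, so we may set $x_2=1$ near $P$. In the local coordinates $x_0,x_1,b$, the quadratic part of $F$ is $x_0^2$. Its cubic part modulo $x_0$ is $x_1b^2$. So $P$ has type $D_n$ with $n\geq5$.

In both cases $Y$ is a K3 surface.

## 2. Proof of (a)

Let $L_{ij}$ be the line $p_ip_j$, and $\Pi_{ijl}$ the plane $p_ip_jp_l$. Put $L_{123}=L_{456}=\Pi_{123}\cap\Pi_{456}$, and likewise for the other partitions into two triples.

The surface $W$ contains $R$ by Proposition 1, and $L_{ij}$ by (1). It contains $L_{123}$, because this is the singular line of the quadric $\Pi_{123}\cup\Pi_{456}$ of the web.

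None of these curves passes through $P$. Indeed, $Q=0$ is a cone with vertex $P$ over a smooth conic. The $p_i$ lie on distinct rulings, since $(a:c)=(t_i:1)$ at $p_i$. Hence $P$ lies on no plane $\Pi_{ijl}$.

We use the same letters for strict transforms on $Y$, and write $E_i$ for the exceptional curve over $p_i$. Put
$$\mathcal A=\{R,\ L_{ij}\},\qquad \mathcal B=\{E_i,\ L_{ijl}\}.$$
These sets consist of $1+15$ and $6+10$ smooth rational curves.

- The curves of $\mathcal A$ meet in $\mathbb P^3$ only at the nodes, with distinct tangents. So they are disjoint on $Y$.
- The line $L_{123}$ contains no node, and $L_{123}\cap L_{124}\subset L_{12}\cap L_{56}=\emptyset$. By symmetry, the curves of $\mathcal B$ are disjoint.
- The curve $E_1$ meets $R$ and the five $L_{1j}$, and no other member of $\mathcal A$.
- The line $L_{123}$ meets the six sides of the triangles $p_1p_2p_3$ and $p_4p_5p_6$. It misses the other members of $\mathcal A$, since they meet $\Pi_{123}$ only at nodes.

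All these intersections are transversal. Label each curve by its set of indices modulo complement, and label $R$ by $\emptyset$. Two curves then meet exactly when their labels differ by one element. This is the Kummer configuration $(16_6)$. It determines the six points $R\cap E_i$ on $R\cong\mathbb P^1$, so the family has three moduli.

It remains to prove supersingularity. Let $\Lambda$ be the lattice spanned by the exceptional curves over $P$.

In Case II, $\mathcal A$ and $\Lambda$ span a negative definite lattice of rank $16+n$. With an ample class this gives rank $17+n\ge22$. So the Picard number is $22$, and $n=5$.

In Case I, equation (2) shows that $W$ contains the skew lines $T_0=\{x_2=x_3=0\}$ and $T_\infty=\{x_0=x_1=0\}$. These are the tangents to $R$ at $0$ and $\infty$. They miss $P$ and the $L_{ij}$, and $T_0\cdot R=T_\infty\cdot R=2$. So the classes $N_0=R+T_0$ and $N_\infty=R+T_\infty$ are orthogonal to $\mathcal A$ and $\Lambda$, and satisfy $N_0^2=N_\infty^2=0$ and $N_0\cdot N_\infty=2$. The sublattice
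$$M=\langle N_0,N_\infty\rangle\oplus\langle\mathcal A\rangle\oplus\Lambda\ \subset\ \operatorname{Pic}Y\tag{3}$$
has rank $22$, and $|\operatorname{disc}M|=2^2\cdot2^{16}\cdot2^2=2^{20}$. This proves (a). ∎

*Remark.* The curves of $\mathcal A$ have total degree $18>16$. By Bézout's theorem, $W$ is the only quartic containing them. In particular it is the determinantal quartic displayed in [D, §2].

## 3. Proof of (b)

**The rays.** Choose a plane model of $S$, with coordinates $z=(z_1,z_2,z_3)$. Let $q_1,\dots,q_5$ be the points blown up, and $\kappa=0$ the conic through them. The Plücker coordinates $y_{ij}$ of the rays are cubics in $z$, and they span the space of cubics through the $q_i$.

The conic is a line of the Grassmannian, so its rays lie in a plane. Take this plane to be $y_0=0$. Then $y_{0i}=\kappa\, l_i$ for $i=1,2,3$, with $l_i$ linear. A relation $\sum\lambda_il_i=0$ would make every ray meet the line $y_0=\sum\lambda_iy_i=0$, contrary to $(*)$. So we may take $l_i=z_i$.

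The Plücker relation now reads
$$z_1y_{23}+z_2y_{31}+z_3y_{12}=0 .$$
By exactness of the Koszul complex, $y_{ij}=\alpha_iz_j-\alpha_jz_i$ for some triple $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of quadratic forms. Thus, for $z\ne q_1,\dots,q_5$, the ray over $z$ is spanned by
$$(\kappa(z),\alpha(z))\quad\text{and}\quad(0,z).\tag{4}$$

**The web.** On a second $\mathbb P^3$, with coordinates $(z:w)$, consider the four independent quadrics
$$\tau=(\kappa:\ \alpha_1+wz_1:\ \alpha_2+wz_2:\ \alpha_3+wz_3).\tag{5}$$
They vanish at $p_6=(0:0:0:1)$. They also vanish at one point $p_i$ over each $q_i$, because the vectors (4) are proportional at $q_i$.

No four of these six points are coplanar. For quadruples containing $p_6$, this holds because no three $q_i$ are collinear. Suppose that $p_1,\dots,p_4$ lie in a plane. Adding a linear form to $w$, and changing $\alpha$ accordingly, we may assume that the plane is $w=0$. Then $\kappa,\alpha_1,\alpha_2,\alpha_3$ all lie in the pencil of conics through $q_1,\dots,q_4$. So the points $(\kappa(z):\alpha(z))$ lie on a fixed line, contrary to $(*)$.

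Hence (5) is the web of a Weddle surface $W$.

**The surface $X$.** Blow up $p_6$ to get a $\mathbb P^1$-bundle over the $z$-plane, with exceptional divisor $E$ and hyperplane class $H$. Let $V=\mathbb P^2\setminus\{q_1,\dots,q_5\}\subset S$. By (4), $\tau$ maps the fibre over each $z\in V$ isomorphically onto the ray over $z$. So over $V$ this bundle is $Z$, and $\tau$ is the projection $Z\to\mathbb P^3$.

Its ramification divisor equals $W$ away from $E$, and has class
$$(-4H+2E)+4(2H-E)=4H-2E.$$
Since $p_6$ is a double point of $W$, this divisor is exactly the strict transform of $W$. Thus the part of $X$ over $V$ is an open subset of $W$ blown up at the node $p_6$. It dominates $S$.

The sets $V$ of the sixteen plane models cover $S$. Indeed, a point lies on at most two lines, and each line is contracted in only five models. By §1, $X$ is therefore integral, has only rational double points, and is birational to $W$.

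Finally, $\omega_{Z/S}=\mathcal O_{\mathbb P^3}(-2)\otimes\mathcal O_S(1)$ and $\omega_S=\mathcal O_S(-1)$, with pull-backs understood. So $\omega_Z=\mathcal O_{\mathbb P^3}(-2)$ and $\mathcal O_Z(X)=\mathcal O_{\mathbb P^3}(2)$, and $\omega_X$ is trivial. The minimal resolution of $X$ thus has trivial canonical class. Being birational to $Y$, it is isomorphic to $Y$.

**The converse.** Start with six points, no four coplanar, with $p_6=(0:0:0:1)$. Let $q_i$ be the projection of $p_i$ from $p_6$. The quadrics of the web have the form $u(z)+w\,l(z)$, and the plane pairs show that every linear form $l$ occurs. So the web has a basis (5). The six minors of (4) are cubics through the $q_i$.

A line meeting all the lines (4) would give independent members $u+wl$ and $u'+wl'$ of the web with $ul'=u'l$.

- If $l,l'$ are independent, these members are $l(w+m)$ and $l'(w+m)$ with $m$ linear. The six points then lie on the union of a plane and a line, which is impossible.
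- Otherwise we may take $l'=0$. Then $l=0$, and both members are multiples of $\kappa$, which is also impossible.

So $(*)$ holds. Every pencil of linear complexes contains a special complex, that is, the set of lines meeting some line. Hence the six minors satisfy at most one linear relation. They therefore span the five-dimensional space of cubics through the $q_i$, and define a del Pezzo congruence with the given web. ∎

## 4. Proof of (c)

For $v\in k^5$, consider the two quartics
$$\Phi_v=\sum v_i\,(\partial_i\Phi)\circ\phi,\qquad J_v=\det(v,\phi,\partial_1\phi,\partial_2\phi,\partial_3\phi).$$
The first is the pull-back of the polar quadric with pole $v$. The second is the determinant $J$ of the web cut out by the hyperplanes through $v$. For $v=\phi(p_6)$ it defines $W$.

Both are nonzero linear forms in $v$ over the field $k(\mathbb P^3)$. Both vanish on the four independent vectors $\phi,\partial_1\phi,\partial_2\phi,\partial_3\phi$; for $\Phi_v$ this follows from Euler's formula and the chain rule. So $\Phi_v=hJ_v$, with $h\neq0$ a rational function independent of $v$.

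The poles of $h$ lie on every Weddle surface obtained by varying $p_6$. These surfaces are irreducible, and they are not all equal, since the node $p_6$ moves. Hence $h$ is constant. This proves (c), and the identity $\Phi_v=hJ_v$ holds for every pole $v$. ∎

## 5. Proof of (d)

For a parameter in which all the $t_i$ are finite, put
$$\gamma_{ij}=(t_i+t_j)^3\prod_{\substack{l<m\\ l,m\notin\{i,j\}}}(t_l+t_m).$$
Each $t_l$ occurs in exactly three of the nine factors. So a change of parameter multiplies all fifteen $\gamma_{ij}$ by a common nonzero factor. We prove a precise form of (d).

**Proposition 2.** *In Case I we have $\sigma\le4$, with equality if the $\gamma_{ij}$ span an $\mathbb F_2$-vector space of dimension at least $9$. General sextuples are in Case I and satisfy this condition.*

*Proof.* Take $g=t$, and let $H$ be the hyperplane class. Define
$$\psi:\operatorname{Pic}Y\to\mathbb F_2^{15},\qquad D\mapsto (D\cdot L_{ij}\bmod 2).$$

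**Step 1: the kernel of $\psi$ is the lattice $M$ of (3).** Clearly $M\subset\ker\psi$. Since $\operatorname{Pic}Y\subset M^*$, any element of $\ker\psi$ is congruent modulo $M$ to
$$D=\tfrac12(\epsilon N_0-\epsilon'N_\infty+\epsilon''R)+\delta .$$
Here $\epsilon,\epsilon',\epsilon''\in\{0,1\}$, and $\delta\in\Lambda^*$ is zero or has square $-1$.

Integrality of $D^2=-\epsilon\epsilon'-\epsilon''/2+\delta^2$ gives $\epsilon''=0$. Integrality of $D\cdot E_1$ then gives $\epsilon=\epsilon'$. As $D^2$ is even, either $D=0$, or $\epsilon=1$ and $D^2=-2$.

In the second case, one of $\pm D$ is effective. It is orthogonal to $H$ and to all the $E_i$, so it lies in $\Lambda$. This contradicts $D\cdot N_0=-1$. Hence $\ker\psi=M$, and
$$\sigma=10-\dim\operatorname{im}\psi .$$

The vectors $\psi(E_i)$ and $\psi(H)$ span the space $\Gamma$ of vectors $m_{ij}=n_i+n_j+n$, with $n_i,n\in\mathbb F_2$. The entries $m_{12},\dots,m_{16},m_{23}$ are coordinates on $\Gamma$. So $\dim\Gamma=6$ and $\sigma\le4$.

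**Step 2: every divisor $D$ satisfies**
$$\sum_{i<j}(D\cdot L_{ij})\,\gamma_{ij}=0.\tag{6}$$

The ideal of $R$ in $\mathbb P^3$ generates the invertible ideal $\mathcal O_Y(-R-\sum E_i)$. So $(A:B:C)=(1:s+t:st)$ defines a morphism $\pi:Y\to\mathbb P^2$. It factors through the blow-up of $\mathbb P^3$ along $R$, which is the $\mathbb P^1$-bundle of chords of $R$. Thus each $L_{ij}$ is, as a set, a whole fibre of $\pi$. By (1), $\pi$ is purely inseparable of degree $2$.

Very ample classes generate $\operatorname{Pic}Y$. So we may assume that $D$ is irreducible and that $\pi(D)$ is a curve other than the line $A=0$. Let $G(s,t)$ be the symmetric polynomial defining $\pi_*D$, and let $\mu_{ij}$ be its multiplicity at $(t_i,t_j)$.

By (1), $s-t_i$ is a uniformizer along $L_{ij}$, and $(t-t_j)/(s-t_i)$ is nonconstant on $L_{ij}$. So $L_{ij}$ has coefficient $\mu_{ij}$ in
$$\pi^*\pi_*D=2D+(\text{contracted curves}).$$
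Intersecting with $L_{ij}$ gives $\mu_{ij}=D\cdot L_{ij}$.

Now put
$$\vartheta=\frac{f(s)}{s^2}\,\partial_s+\frac{f(t)}{t^2}\,\partial_t,\qquad \rho=\frac{\vartheta G}{G}.$$
Since $f'=t^2$, the derivation $\vartheta$ kills $r^2=f(t)/f(s)$. Hence it kills the square of every element of $k(Y)\subset k(s,t,r)$.

If $h$ is a local equation of $D$, its norm $h^2$ is an equation of $\pi_*D$ at the generic point. So $G$ is $h^2$ times a unit there, and $\rho$ has no poles on the torus $st\ne0$. Thus $\rho=\sum\rho_{mn}s^mt^n$ is a symmetric Laurent polynomial. It has two further properties.

- Only terms with $|m|+|n|\le3$ occur, because $\vartheta$ raises each of the four weights $\pm m\pm n$ by at most $3$.
- We have $\rho(t_i,t_j)=\mu_{ij}$ for $i\neq j$. This is Euler's formula, because $\vartheta=(s-t_i)\partial_s+(t-t_j)\partial_t$ up to terms of higher order at that point.

The polynomial $f=e^2+t^3$ has no terms in $t$ or $t^5$. So the power sums $u_n=\sum_i t_i^n$ vanish for $|n|\le2$. Since $|m+1|+|n-1|\le5$ in every term of $\rho$, we get
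$$\sum_{i,j}\rho(t_i,t_j)\,\frac{t_i}{t_j}=\sum_{m,n}\rho_{mn}\,u_{m+1}u_{n-1}=0 .$$
By the symmetry of $\rho$, the terms with $i=j$ contribute $\sum_{|m|\le1}\rho_{mm}u_{2m}=0$. Hence
$$\sum_{i<j}\mu_{ij}\,\frac{(t_i+t_j)^2}{t_it_j}=0 .$$
Square this, substitute $t_i^2=f'(t_i)=e_3^2\prod_{l\ne i}(t_i+t_l)$, and multiply by $e_3^4\prod_{l<m}(t_l+t_m)$. The result is (6).

So if the $\gamma_{ij}$ span a space of dimension at least $9$, then $\dim\operatorname{im}\psi\le6$ and $\sigma=4$.

**Step 3: general sextuples.** Case I is the open condition that the coefficient of $t^3$ in $f$ is nonzero.

Regard the $t_i$ as independent variables, and suppose that $\sum m_{ij}\gamma_{ij}=0$ with $m_{ij}=m_{ji}\in\mathbb F_2$. Expand the product in $\gamma_{ij}$ as a Vandermonde determinant. The coefficient of $t_1^3t_2^3t_5t_6^2$ then gives
$$m_{13}+m_{32}+m_{24}+m_{41}=0.$$
By symmetry, $m$ sums to zero on every 4-cycle, as do the elements of $\Gamma$.

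Subtract an element of $\Gamma$ so that $m_{12}=\dots=m_{16}=m_{23}=0$. The 4-cycles through $1$ give $m_{ij}=m_{jl}$ for all distinct $i,j,l>1$, so $m=0$.

Thus $\sum m_{ij}\gamma_{ij}$ is a nonzero polynomial for each of the finitely many $m\notin\Gamma$. Away from the zeros of these polynomials, the $\gamma_{ij}$ span a space of dimension at least $15-6=9$. ∎
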